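\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inom}{in}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{cor}[theorem]{\bf Corollary}
\newtheorem{prop}[theorem]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\bf Definition}
\newtheorem{rem}[theorem]{\bf Remark}

\title{Optimal Generic Tropical Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in generic coordinates the tropical variety of a graded ideal of codimension $c$ is cut out by $c$ elements of the ideal. Their degrees are at most $r+c+1$, where $r$ is the reduction number, and an ideal with $\mu$ generators has a generic tropical basis with at most $\mu+c-1$ elements. We prove that these bounds are optimal. For prime ideals we determine the dimensions and codimensions in which $c$ elements suffice without genericity.
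\end{abstract}

\maketitle

\section{Introduction}

The tropical variety $T(I)$ of an ideal $I$ is the intersection of the tropical hypersurfaces $T(f)$ for $f\in I$. Finitely many of them suffice, but the generators of $I$ usually do not. A system of generators which does suffice is called a tropical basis; see \cite{BJSST,MS}. It is natural to ask how many polynomials are needed and how large their degrees have to be.

Let $K$ be an infinite field with the trivial valuation and let $I\subset S_K=K[x_1,\ldots,x_n]$ be a graded ideal with $\dim(S_K/I)=m$. R\"omer and Schmitz \cite[Theorem 1.1]{RS1} proved that for generic $g\in\GL_n(K)$ the Gr\"obner fan and the tropical variety of $g(I)$ do not depend on $g$, that the latter is supported on
$$\Wc_n^m=\{\omega\in\R^n:\text{the minimum of the }\omega_i\text{ is attained at least }n-m+1\text{ times}\},$$
and that $I$ has a generic tropical basis. Their basis contains one polynomial for each Gr\"obner cone not contained in $\Wc_n^m$. The fan structure and its initial ideals were studied further in \cite{RS2,KMM}. Schmitz \cite{SC} extended the existence statements to fields of generalized power series.

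The best general bound on the size of a tropical basis is due to Hept and Theobald \cite{HT}. For a prime ideal of codimension $c$ with $\mu$ generators they cut out $T(I)$ by $c+1$ polynomials and obtain a tropical basis with $\mu+c+1$ elements. They give no degree bound and leave the trade-off between size and degree for further study. Joswig and Schr\"oter \cite{JS} bound the degree of a tropical basis by $n$ times the degree of a universal Gr\"obner basis, but their basis is in general not short. Both results hold in arbitrary coordinates.

In this paper we determine the optimal size and degree in the generic situation, for ideals which need not be prime. Let $r$ be the reduction number of $S_K/I$ (see Definition \ref{reddef}). It is at most the Castelnuovo--Mumford regularity of $S_K/I$ by \cite{TR}. Set
$$\delta(r,c)=\begin{cases} r+c & \text{if } r=0 \text{ or } c=1,\\ r+c+1&\text{otherwise.}\end{cases}$$
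Our main result is proved in Theorems \ref{main}, \ref{size} and \ref{degree}.

\begin{theorem}\label{introA}
Let $I\subset S_K$ be a graded ideal with $\dim(S_K/I)=m$, where $0<m<n$. Let $c=n-m$, let $\mu$ be the minimal number of generators of $I$ and let $r$ be the reduction number of $S_K/I$.
\begin{enumerate}
\item For every $g$ in a non-empty Zariski-open subset of $\GL_n(K)$ there are homogeneous $f_1,\ldots,f_c\in g(I)$ of degree at most $\delta(r,c)$ with
$$T(g(I))=T(f_1)\cap\ldots\cap T(f_c)=\Wc_n^m.$$
Moreover, $I$ has a generic tropical basis with at most $\mu+c-1$ elements.
\item These bounds are optimal. Fewer than $c$ polynomials never suffice. The bound $\mu+c-1$ is attained for all $n$, $c$ and $\mu\geq c$. For all $r$ and $c$ the degree $\delta(r,c)$ is needed for some ideal, even if $c$ is replaced by any fixed larger number of polynomials.
\end{enumerate}
\end{theorem}

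The construction behind (1) is short, and most of the work lies in the lower bounds. It also gives the exact set of admissible $g$ for prime ideals (Corollary \ref{locus}) and a version over valued fields (Corollary \ref{valued}).

One may ask whether $c$ polynomials suffice in every coordinate system. Let $\tau(I)$ be the least number of homogeneous elements of $I$ which cut out $T(I)$. The following result is restated in Theorem \ref{range}.

\begin{theorem}\label{introB}
Let $K$ be algebraically closed and $m,c\geq1$. The maximum of $\tau(I)$ over all graded prime ideals of dimension $m$ and codimension $c$ which contain no monomial is $c$ if $m\leq2$ or $c=1$, and it is $c+1$ in all other cases.
\end{theorem}

So the bound $c+1$ of Hept and Theobald is sharp exactly when $m\geq3$ and $c\geq2$, and in this range Theorem \ref{introA} needs its genericity hypothesis. We do not determine $\tau(I)$ for each individual ideal in special coordinates.

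Section 2 fixes notation and collects the known results that we use. In Section 3 we construct short generic tropical bases. Section 4 contains the lower bounds. In Section 5 we treat curves and a family of surfaces in special coordinates, which proves Theorem \ref{introB}.

\section{Basic Concepts and Notation}

Let $K$ be an infinite field with a valuation $v\colon K\to\R\cup\{\infty\}$. The valuation is trivial except in Lemma \ref{witness}, Proposition \ref{core} and Corollary \ref{valued}. For a non-zero Laurent polynomial $f=\sum a_\nu x^\nu$ the \emph{$\omega$-weight} of the term $a_\nu x^\nu$ is $v(a_\nu)+\omega\cdot\nu$. The set $T(f)$ consists of all $\omega\in\R^n$ for which at least two terms have minimal weight. For trivial $v$ the sum of the terms of minimal weight is denoted by $\inom_\omega(f)$. We put $T(I)=\bigcap_{0\neq f\in I}T(f)$ and regard tropical varieties only as sets. Polynomials $f_1,\ldots,f_s$ \emph{cut out} the set $\bigcap_i T(f_i)$.

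Let $[n]=\{1,\ldots,n\}$ and $\one=(1,\ldots,1)$. For $A\subset[n]$ we write $x^A=\prod_{i\in A}x_i$ and $K[x_A]=K[x_i:i\in A]$. Setting the variables outside of $A$ equal to zero maps a polynomial $f$ to $f|_A$ and an ideal $J$ to $J|_A\subset K[x_A]$. Let $M(\omega)$ be the set of indices at which $\omega$ attains its minimum. With $c=n-m$ we have $\omega\in\Wc_n^m$ if and only if $|M(\omega)|>c$.

A matrix $g\in\GL_n(K)$ acts by $g(x_i)=\sum_j g_{ij}x_j$. The matrix of indeterminates $y=(y_{ij})$ acts in the same way over $K'=K(y_{ij})$, and $y(I)$ is the ideal of $S_{K'}$ generated by the image of $I$. For $f(y)\in S_{K'}$ we write $f(g)$ for the result of substituting $g$ for $y$.

\begin{defn}
A \emph{tropical basis} of a graded ideal $I$ is a finite system of homogeneous generators of $I$ which cuts out $T(I)$. Following \cite[Definition 2.7]{RS1}, a finite subset of $y(I)$ is a \emph{generic tropical basis} if for all $g$ in a non-empty open subset of $\GL_n(K)$ it specializes to a tropical basis of $g(I)$ whose support is independent of $g$.
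\end{defn}

We need the following form of the Fundamental Theorem and the Structure Theorem; see \cite{BG} and \cite[Theorems 3.2.3 and 3.3.5]{MS}.

\begin{theorem}\label{structure}
Let $K$ be algebraically closed and let $Y\subset(K^*)^n$ be an irreducible subvariety with ideal $I(Y)$. Then $T(Y):=T(I(Y))$ is the set of valuations of the points of $Y$ over an algebraically closed valued extension of $K$ with value group $\R$. It is the support of a pure fan of dimension $\dim Y$ which is balanced with positive weights.
\end{theorem}

\begin{lemma}\label{krull}
If the graded ideal $I$ contains no monomial and $f_1,\ldots,f_s\in I$, then $\bigcap_i T(f_i)$ has dimension at least $n-s$.
\end{lemma}

\begin{proof}
By the Nullstellensatz the $f_i$ have a common zero in the torus over the algebraic closure of $K$. A component $Y$ of their zero set has dimension at least $n-s$, and $T(Y)\subset\bigcap_iT(f_i)$.
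\end{proof}

\begin{rem}\label{htrem}
By \cite[Theorem 1.1]{HT} the tropical variety of a prime ideal of codimension $c$ over a non-trivially valued field is cut out by $c+1$ elements of the ideal. This carries over to our setting. Let $K$ be algebraically closed and $I\subset S_K$ a graded prime ideal without monomials. The star of $T(f)$ at $\omega$ is $T(\inom_\omega(f))$, and the star of $T(I)$ at $0$ and at $\one$ is $T(I)$. So we may apply the result over the generalized power series and then pass to initial forms, first at $0$ and then at $\one$. This gives $\tau(I)\leq c+1$. The last step also shows that allowing inhomogeneous polynomials would not change $\tau(I)$.
\end{rem}

\begin{defn}\label{reddef}
Let $I\subset S_K$ be a graded ideal with $\dim(S_K/I)=m$ and $c=n-m$. The \emph{reduction number} of $S_K/I$ is the least $r$ such that for some linear forms $\theta_1,\ldots,\theta_m$ the ideal $I+(\theta_1,\ldots,\theta_m)$ contains all forms of degree $r+1$. We say that $I$ is in \emph{$e$-general position} if $I|_A$ contains all forms of degree $e$ of $K[x_A]$ for every $A\subset[n]$ with $|A|=c$. The set of all $g\in\GL_n(K)$ for which $g(I)$ is in $e$-general position is denoted by $U_e(I)$.
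\end{defn}

\begin{lemma}\label{open}
The set $U_{r+1}(I)$ is open and non-empty, and $y(I)$ is in $(r+1)$-general position.
\end{lemma}

\begin{proof}
For fixed $A$ the condition says that the linear map $I_{r+1}\to K[x_A]_{r+1}$ with $f\mapsto g(f)|_A$ is surjective. Its matrix depends polynomially on $g$, so the condition is open. The $\theta_i$ are linearly independent because $\dim(S_K/I)=m$. Thus some $g$ maps them to the variables outside of $A$, and this $g$ satisfies the condition. Hence so does $y$. As $K$ is infinite, a finite intersection of non-empty open subsets of $\GL_n(K)$ is non-empty.
\end{proof}

\section{Short Generic Tropical Bases}

The idea is to exclude all $\omega$ with $|M(\omega)|=k$ by one polynomial. The model is the $k$-th elementary symmetric polynomial, whose tropical hypersurface is the locus where the $k$-th and the $(k+1)$-st smallest coordinates agree. Intersections of these particular hypersurfaces are familiar from the theory of mixed Eulerian numbers; see \cite{BST}.

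In the next two statements $v$ is arbitrary. Let $\Oc$ be its valuation ring and $\kappa$ the residue field. The reduction of $f\in\Oc[x_1,\ldots,x_n]$ is $\bar f\in S_\kappa$, and for a graded ideal $J\subset S_K$ we let $\bar J$ be the reduction of $J\cap\Oc[x_1,\ldots,x_n]$. In each degree this intersection is a direct summand of a free $\Oc$-module, so $J$ and $\bar J$ have the same Hilbert function. If $v$ is trivial, then $\bar J=J$.

\begin{lemma}\label{witness}
Let $f\in\Oc[x_1,\ldots,x_n]$ be homogeneous and assume that $\bar f|_A$ is a single non-zero term. If $\omega\in(\R\cup\{\infty\})^n$ has finite minimum and $M(\omega)=A$, then the minimal $\omega$-weight of the terms of $f$ is finite and is attained only once.
\end{lemma}

\begin{proof}
Since $f$ is homogeneous, we may assume that the minimum of $\omega$ is $0$. The term which reduces to $\bar f|_A$ has weight $0$. Every other term has a coefficient of positive valuation or contains a variable outside of $A$, so its weight is positive.
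\end{proof}

\begin{prop}\label{core}
Let $J\subset S_K$ be a graded ideal with $\dim(S_K/J)=m$, where $0<m<n$, and let $c=n-m$. Assume that $\bar J$ is in $e$-general position. Then for $k=1,\ldots,c$ there is a form $f_k\in J\cap\Oc[x_1,\ldots,x_n]$ of degree $e+k$ with the property
\begin{equation}\label{star}
\bar f_k|_A \text{ is a single non-zero term for every } A\subset[n] \text{ with } |A|=k.
\end{equation}
Any forms $f_1,\ldots,f_c\in J\cap\Oc[x_1,\ldots,x_n]$ with this property satisfy
$$T(J)=T(f_1)\cap\ldots\cap T(f_c)=\Wc_n^m.$$
\end{prop}

\begin{proof}
If $1\leq|A|\leq c$, then $\bar J|_A$ contains all forms of degree $e$ of $\kappa[x_A]$. Choose a form $p_A\in J\cap\Oc[x_1,\ldots,x_n]$ of degree $e$ with $\bar p_A|_A=x_{\min A}^e$ and set
$$f_k=\sum_{|A|=k}x^Ap_A.$$
If $A\neq B$ both have $k$ elements, then $x^B|_A=0$. Hence $\bar f_k|_A=x^Ax_{\min A}^e$, which is \eqref{star}.

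Now let $f_1,\ldots,f_c$ satisfy \eqref{star}. If $|M(\omega)|=k\leq c$, then $\omega\notin T(f_k)$ by Lemma \ref{witness}. So $T(J)\subset\bigcap_kT(f_k)\subset\Wc_n^m$.

The set $T(J)$ is closed. Thus it remains to show that it contains every $\omega\in\R^n$ with $|M(\omega)|=c+1$. As in \cite{BG} we extend a valuation. Choose $A\subset M(\omega)$ with $|A|=c$ and let $C=[n]\setminus A$. By Nakayama's Lemma $J|_A$ contains all forms of degree $e$, so $S_K/J$ is finite over $K[x_C]$. Let $P\supset J$ be a prime ideal with $\dim(S_K/P)=m$. Since $|C|=m$, the finite map $K[x_C]\to S_K/P$ is injective. The minimal $\omega$-weight of a polynomial defines a valuation on $K[x_C]$, and it extends to a real valuation $w$ on the quotient field of $S_K/P$. Let $\omega'_i=w(x_i)\in\R\cup\{\infty\}$. Then $\omega'_i=\omega_i$ for $i\in C$.

Every $f\in J$ vanishes in $S_K/P$. Therefore the minimal $\omega'$-weight of its terms is infinite or attained at least twice. Applying this to the $f_k$, Lemma \ref{witness} gives $|M(\omega')|\geq c+1$. In particular $M(\omega')$ meets $C$, so $\omega$ and $\omega'$ have the same minimum. This value is attained at only one index of $C$. Hence $A\subset M(\omega')$ and $\omega'=\omega$. We conclude that $\omega\in T(f)$ for all $0\neq f\in J$.
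\end{proof}

The $p_A$ play the same role as the polynomials in \cite[Lemma 4.2]{RS1}. The new point is that they can be merged into $c$ polynomials. We return to the trivial valuation.

\begin{theorem}\label{main}
Let $I,m,c,\mu,r$ be as in Theorem \ref{introA}. There are homogeneous $f_1(y),\ldots,f_c(y)\in y(I)$ of degree at most $\delta(r,c)$ and an open set $\emptyset\neq U\subset\GL_n(K)$ such that for $g\in U$ we have $f_k(g)\in g(I)$ and
$$T(g(I))=T(f_1(g))\cap\ldots\cap T(f_c(g))=\Wc_n^m.$$
Moreover, $I$ has a generic tropical basis with at most $\mu+c-1$ elements. Fewer than $c$ elements of $g(I)$ do not cut out $T(g(I))$.
\end{theorem}

\begin{proof}
Let $h_1,\ldots,h_\mu$ be minimal homogeneous generators of $I$, where $h_1$ has least degree $d$. Since $I_{r+1}\neq0$, we have $d\leq r+1$. Put $f_1(y)=y(h_1)$. The coefficient of $x_j^d$ in this form is $h_1(y_{1j},\ldots,y_{nj})\neq0$, so $f_1(y)$ satisfies \eqref{star}.

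By Lemma \ref{open} and Proposition \ref{core} over $K'$ there are forms $f_k(y)\in y(I)$ of degree $r+k+1$ which satisfy \eqref{star} for $2\leq k\leq c$. If $r=0$, we can save one degree. In this case the $p_A$ are linear forms, and $x^{A\setminus\{\min A\}}p_A$ is a sum of squarefree terms of degree $k=|A|$, one of which is $x^A$. A general linear combination of these polynomials for $|A|=k$ contains all squarefree monomials of degree $k$ and no others. It satisfies \eqref{star}, and we take it as $f_k(y)$. In all cases the degrees are at most $\delta(r,c)$.

Write $f_k(y)=\sum_jq_{kj}(y)\,y(h_j)$. Let $U\subset U_{r+1}(I)$ be a non-empty open set on which all non-zero coefficients of the $f_k(y)$, $q_{kj}(y)$ and $y(h_j)$ are defined and do not vanish. For $g\in U$ the form $f_k(g)$ lies in $g(I)$ and has the same support as $f_k(y)$. So it satisfies \eqref{star}, and Proposition \ref{core} gives the stated equalities. It follows that
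$$y(h_1),\ldots,y(h_\mu),f_2(y),\ldots,f_c(y)$$
is a generic tropical basis. The last claim follows from Lemma \ref{krull}, as $\dim\Wc_n^m=n-c$.
\end{proof}

For prime ideals we can say precisely which coordinate systems are generic. The necessity of the condition is an instance of Tevelev's Lemma \cite[Lemma 2.2]{TE}.

\begin{cor}\label{locus}
Let $K$ be algebraically closed and let $I$ be a graded prime ideal with $0<m=\dim(S_K/I)<n$. Then $T(g(I))=\Wc_n^m$ if and only if any $m$ of the variables form a system of parameters of $S_K/g(I)$. In this case $\tau(g(I))=n-m$.
\end{cor}

\begin{proof}
The condition means that $g\in U_e(I)$ for some $e$. If it holds, apply Proposition \ref{core} and Lemma \ref{krull}. If it fails, the variety of $g(I)$ contains a point $z\neq0$ with at most $n-m$ non-zero coordinates. We may assume that this variety meets the torus, since otherwise $T(g(I))=\emptyset$. Then it contains an irreducible curve through $z$ which meets the torus. The orders of the $x_i$ at a point over $z$ of the normalization of this curve form a vector $\omega\in T(g(I))$ with $M(\omega)=\{i:z_i\neq0\}$. So $\omega\notin\Wc_n^m$.
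\end{proof}

For a non-trivial valuation $T(g(I))$ need not be constant on any Zariski-open subset of $\GL_n(K)$; see \cite[Remark 2.8]{RS1}. As in \cite{SC}, the remedy is to impose genericity over the residue field.

\begin{cor}\label{valued}
Let $v$ be any valuation with infinite residue field $\kappa$. Let $I\subset S_K$ be a graded ideal with $0<m=\dim(S_K/I)<n$, let $c=n-m$, and let $r$ be the reduction number of $S_\kappa/\bar I$. If the reduction of $g\in\GL_n(\Oc)$ lies in the non-empty open set $U_{r+1}(\bar I)$, then $T(g(I))=\Wc_n^m$. This set is cut out by $c$ elements of $g(I)$ of degree at most $r+c+1$.
\end{cor}

\begin{proof}
We have $\overline{g(I)}=\bar g(\bar I)$. Apply Lemma \ref{open} and Proposition \ref{core}.
\end{proof}

\section{Lower Bounds}

In this section we show that the bounds $\mu+c-1$ and $\delta(r,c)$ cannot be lowered. For $c=1$ this is clear from the ideals $x_1(x_1,x_2)^{\mu-1}$ and $(x_1^{r+1})$. So let $c\geq2$.

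\begin{theorem}\label{size}
Let $2\leq c<n$ and $\mu\geq c$. There is a graded ideal $I\subset S_K$ of codimension $c$ with $\mu$ minimal generators such that, for all $g$ in a non-empty open subset of $\GL_n(K)$, every tropical basis of $g(I)$ has at least $\mu+c-1$ elements.
\end{theorem}

\begin{proof}
Choose distinct $a_1,\ldots,a_n\in K$ and put $\ell_i=\sum_ja_j^{i-1}x_j$ for $i=1,\ldots,c$. Let $E$ be the degree $\mu$ part of $(\ell_1,\ldots,\ell_c)$. If $|B|=2$, the restriction $E\to K[x_B]_\mu$ is surjective, and its target has dimension $\mu+1$. Hence general $p_1,\ldots,p_\mu\in E$ satisfy the following condition:
\begin{quote}
For $|B|=2$ and each monomial $x^\nu\in K[x_B]_\mu$ the forms $p_1|_B,\ldots,p_\mu|_B,x^\nu$ are linearly independent.
\end{quote}
Moreover, $p_1,\ldots,p_c$ is a regular sequence, since this is an open condition which holds for $\ell_1^\mu,\ldots,\ell_c^\mu$. So $I=(p_1,\ldots,p_\mu)$ has codimension $c$ and $\mu$ minimal generators.

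The displayed condition holds for $g(p_1),\ldots,g(p_\mu)$ on an open set which contains the identity. Let $g$ lie in this set and in the set $U$ of Theorem \ref{main}. If $0\neq f\in g(I)_\mu$, then $f|_B$ has at least two terms whenever $|B|=2$. For $B\subset M(\omega)$ these terms have minimal $\omega$-weight. Thus $\Wc_n^{n-1}\subset T(f)$. On the other hand $T(f_1(g))\subset\Wc_n^{n-1}$ by Lemma \ref{witness}.

A tropical basis of $g(I)$ contains $\mu$ non-zero forms of degree $\mu$. Let $q_1,\ldots,q_s$ be its other elements. By the two inclusions we have
$$T(f_1(g))\cap T(q_1)\cap\ldots\cap T(q_s)\subset T(g(I))=\Wc_n^{n-c}.$$
Lemma \ref{krull} gives $s+1\geq c$.
\end{proof}

For the degree we use the ideal $I=(x_1,\ldots,x_c)^{r+1}$. It has codimension $c$ and reduction number $r$. Fix $g\in\GL_n(K)$ such that all maximal minors of the first $c$ rows are non-zero. Let $L=g((x_1,\ldots,x_c))$, so $g(I)=L^{r+1}$, and write $L_B=L|_B$.

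A \emph{system on $B$}, where $B\subset[n]$ and $|B|>c$, is a tuple of non-zero forms $h_1,\ldots,h_s\in L_B^{r+1}$ with the following property: for every $\omega\in\R^B$ with $|M(\omega)|\leq c$ one of the $\inom_\omega(h_i)$ is a single term. We first show that systems pass to subsets.

\begin{lemma}\label{restrict}
Let $h_1,\ldots,h_s$ be a system on $B$ and let $B'\subset B$ with $|B'|>c$. Then there is a system $h'_1,\ldots,h'_s$ on $B'$ such that $h'_i=h_i|_{B'}$ if $h_i|_{B'}\neq0$, and $\deg h'_i<\deg h_i$ otherwise.
\end{lemma}

\begin{proof}
Let $\eta\in\R^B$ be zero on $B'$, with positive and $\Q$-linearly independent entries on $B\setminus B'$. Then $\inom_\eta(h_i)=x^{w_i}h'_i$, where $x^{w_i}$ is a monomial in the variables indexed by $B\setminus B'$ and $h'_i\in K[x_{B'}]$. We have $w_i=0$ if and only if $h_i|_{B'}\neq0$, and then $h'_i=h_i|_{B'}$.

Choose $A\subset B'$ with $|A|=c$. By the assumption on the minors $L_B$ is generated by linear forms $\ell_a$ for $a\in A$ with $\ell_a|_A=x_a$. Let $\varphi$ and $\varphi_0$ be the automorphisms of $K[x_B]$ which map $x_a$ to $\ell_a$ and to $\ell_a|_{B'}$ respectively and fix the other variables. The map $\varphi_0$ preserves the $\eta$-grading, and $\varphi(x_a)-\varphi_0(x_a)$ has only terms of positive weight. So $\inom_\eta(\varphi(q))=\varphi_0(\inom_\eta(q))$ for all $q$. Now $h_i=\varphi(q)$ for some $q$ in the monomial ideal $(x_a:a\in A)^{r+1}$, which also contains $\inom_\eta(q)$. Hence $\inom_\eta(h_i)\in L_{B'}^{r+1}K[x_B]$, and so $h'_i\in L_{B'}^{r+1}$.

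Finally let $\omega'\in\R^{B'}$ with $|M(\omega')|\leq c$. Extend it by zeros and put $\omega=\eta+\varepsilon\omega'$. For small $\varepsilon>0$ we have $M(\omega)=M(\omega')$ and $\inom_\omega(h_i)=x^{w_i}\inom_{\omega'}(h'_i)$. Thus one of the $\inom_{\omega'}(h'_i)$ is a single term.
\end{proof}

The \emph{pattern} of a monomial $x_{b_1}^{u_1}\cdots x_{b_k}^{u_k}$ with $b_1<\ldots<b_k$ and all $u_j>0$ is the tuple $(u_1,\ldots,u_k)$. We call $h\in K[x_B]$ \emph{uniform} if with each monomial it contains all monomials of $K[x_B]$ of the same pattern.

\begin{lemma}\label{ramsey}
Let $s,d$ and $N>c$ be given. If $n$ is large in terms of these numbers and there is a system on $[n]$ of $s$ forms of degree at most $d$, then there is a system of $s$ uniform forms of degree at most $d$ on a set with at least $N$ elements.
\end{lemma}

\begin{proof}
Let $h_1,\ldots,h_s$ be a system on $B$ of degree at most $d$. For $k\leq d$ color each $k$-subset $A\subset B$ by recording, for every $i$, the patterns of those monomials of $h_i$ which involve exactly the variables indexed by $A$. The number of colors is bounded in terms of $s$ and $d$. We apply Ramsey's Theorem for $k=1,\ldots,d$ in turn. If $B$ is large enough, we get a subset $B'$ of any prescribed size such that all $h_i|_{B'}$ are uniform or zero. Apply Lemma \ref{restrict} to $B'$. Either the new system is uniform, or the sum of its degrees is smaller. In the second case we repeat the procedure, and this can happen at most $sd$ times.
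\end{proof}

\begin{theorem}\label{degree}
Let $c\geq2$, $r\geq0$ and $s\geq1$. There is a number $n_0$ such that for $n\geq n_0$ and $I$ and $g$ as above the following holds. If homogeneous $f_1,\ldots,f_s\in g(I)$ cut out $\Wc_n^{n-c}$, then one of them has degree at least $\delta(r,c)$.
\end{theorem}

\begin{proof}
Assume that all degrees are at most $d=\delta(r,c)-1$. The $f_i$ form a system on $[n]$. By Lemma \ref{ramsey} we get a system of uniform forms of degree at most $d$ on a set $B$ with $|B|\geq c+(c+1)(d+1)$. Choose $A\subset B$ with $|A|=c$ such that each of the $c+1$ intervals into which $A$ divides $B\setminus A$ has more than $d$ elements. Let $\omega$ be $0$ on $A$ and $1$ on $B\setminus A$. For some member $h$ of the system $\inom_\omega(h)$ is a single term.

This term involves no variable from one of the intervals. Otherwise we could replace the at most $d$ variables which it uses there by a different set of variables from the same interval, without changing the pattern or the weight. By uniformity this would give a second term of $\inom_\omega(h)$. So the minimal weight is $0$ and $h|_A$ is a single term. A pattern of $h$ of length less than $c$ would contribute several terms to $h|_A$. We conclude that $h$ has no such pattern and exactly one pattern $u$ of length $c$. In particular $\deg h\geq c$. For $r=0$ this is already a contradiction.

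Let $r\geq1$, so $\deg h\leq r+c$. Take any subset $B'=\{b_1<\ldots<b_{c+1}\}$ of $B$. The zero set of $L_{B'}$ is spanned by a vector $p$ whose coordinates are, up to sign, maximal minors. So they are all non-zero. Fix $j$ and substitute $p_b$ for $x_b$ in $h|_{B'}$ for all $b\neq b_j$. Since $h|_{B'}\in L_{B'}^{r+1}$, the resulting polynomial in $x_{b_j}$ is divisible by $(x_{b_j}-p_{b_j})^{r+1}$. Its constant term is the value at $p$ of the single term $h|_{B'\setminus\{b_j\}}$, which is not zero. Therefore $x_{b_j}^{r+1}$ divides some monomial of $h|_{B'}$.

This monomial involves at least $c$ variables and has degree at most $r+c$. So it involves exactly $c$ variables and its pattern is $u$. Moreover, $u$ has the entry $r+1\geq2$ in one position $t$, and all its other entries are $1$. Hence $b_j$ is the $t$-th element of a $c$-subset of $B'$, which means $j\in\{t,t+1\}$. But $t$ depends only on $u$, while $j$ was arbitrary among $c+1\geq3$ indices. This is a contradiction.
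\end{proof}

\begin{rem}
The number of polynomials has to be bounded in Theorem \ref{degree}. By Lemma \ref{witness} the forms $p_A$ of degree $r+1$ already cut out $\Wc_n^m$, but their number grows with $n$. For linear ideals it was shown in \cite{BJSST} that tropical bases of linear forms can be forced to be large. Theorems \ref{main} and \ref{degree} say that, for a generic linear ideal of fixed codimension $c$, a number of polynomials independent of $n$ is possible exactly from degree $c$ on.
\end{rem}

\section{Examples in Special Coordinates}

Let $K$ be algebraically closed. For a polytope $P$ let $P^\omega$ be the face on which $\omega$ is minimal, and let $T(P)$ be the set of all $\omega$ for which $P^\omega$ is not a vertex. Thus $T(f)=T(P)$ if $P$ is the Newton polytope of $f$.

We begin with curves. If $Y\subset(K^*)^N$ is an irreducible curve and $q$ is a point of its smooth projective model, put $\omega_q=(\ord_q x_1,\ldots,\ord_q x_N)$. The non-zero $\omega_q$ span the rays of $T(Y)$, and their sum is zero. The next lemma is again a form of Tevelev's Lemma \cite{TE}.

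\begin{lemma}\label{lift}
Let $Y\subset(K^*)^N$ be an irreducible curve and $Q$ a rational polytope with $T(Y)\subset T(Q)$. Then $T(f)=T(Q)$ for some $f\in I(Y)$.
\end{lemma}

\begin{proof}
Let $w$ be a vertex of $Q$ and $C$ the cone spanned by $Q-w$. It is pointed, and it is non-zero because $T(Q)\neq\emptyset$. Let $R=K[C\cap\Z^N]$ and let $\mathfrak m\subset R$ be generated by the non-constant monomials. Assume that $I(Y)\cap R\subset\mathfrak m$. Then $\mathfrak m$ defines a non-zero maximal ideal of the subring $R/(I(Y)\cap R)$ of $K(Y)$. A valuation ring of $K(Y)$ which dominates the localization at this ideal belongs to a point $q$ of the smooth model. So $\omega_q$ is positive on $C\setminus\{0\}$ and $Q^{\omega_q}=\{w\}$. This contradicts $\omega_q\in T(Y)\subset T(Q)$.

Hence there is $h_w\in I(Y)\cap R$ with constant term $1$. If $D$ is sufficiently large and divisible, all $x^{Dw}h_w$ are supported in $DQ$. A general linear combination of them has Newton polytope $DQ$.
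\end{proof}

\begin{prop}\label{curves}
For an irreducible curve $Y\subset(K^*)^N$ the set $T(Y)$ is cut out by $N-1$ elements of $I(Y)$.
\end{prop}

\begin{proof}
After a monomial change of coordinates $T(Y)$ spans $\R^e\times\{0\}$. Then $x_{e+1},\ldots,x_N$ have no zeros or poles, so they are constant on $Y$. The corresponding $N-e$ binomials cut out $\R^e\times\{0\}$. We may therefore assume that $e=N$.

Let $u_1,\ldots,u_l\in\Z^N$ span the distinct rays of $T(Y)$. They span $\R^N$ and satisfy a linear relation with positive coefficients. So the inequalities $u_i\cdot z\geq-\|u_i\|$ define a polytope. It is circumscribed about the unit ball, and hence each inequality defines a facet. Perturbing the right hand sides gives a rational polytope $P$ with inner facet normals $u_1,\ldots,u_l$. Thus $\omega\in T(Y)$ if and only if $\dim P^\omega\geq N-1$.

For $k=1,\ldots,N-1$ let $P_k$ be the convex hull of the barycenters of the $(k-1)$-dimensional faces of $P$. If $\dim P^\omega=k-1$, then exactly one of these barycenters lies in $P^\omega$, so $\omega\notin T(P_k)$. If $\dim P^\omega\geq k$, then at least two of them do, so $\omega\in T(P_k)$. Hence $T(Y)=T(P_1)\cap\ldots\cap T(P_{N-1})$, and Lemma \ref{lift} completes the proof.
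\end{proof}

For surfaces the corresponding statement is false. Let $c\geq2$, choose $a\in K\setminus\{0,1\}$ and distinct $b_1,\ldots,b_c\in K$, and put $\phi(t)=t/((t-1)(t-a))$. In the torus with coordinates $x_1,x_2,z_1,\ldots,z_c$ consider the closed irreducible surface $X$ of all points
$$\Bigl(t,\ \frac{t-1}{t-a},\ \phi(t)(s-b_1),\ \ldots,\ \phi(t)(s-b_c)\Bigr)$$
with $t\neq0,1,a$ and $s\neq b_1,\ldots,b_c$. Let $\Lambda\subset\R^c$ be the union of the rays spanned by the unit vectors $e_1,\ldots,e_c$ and by $-\one$. The function $\phi$ has simple zeros at $0$ and $\infty$ and simple poles at $1$ and $a$. So Theorem \ref{structure} gives
\begin{equation}\label{TX}
T(X)=\{(\xi,\eta,\zeta)\in\R\times\R\times\R^c:\ \xi\eta=0,\ \zeta\in(|\xi|-|\eta|)\one+\Lambda\}.
\end{equation}

We use the tropical Bernstein Theorem \cite[Section 4.6]{MS} in the following form. If $c$ tropical hypersurfaces in $\R^c$ with arbitrary real coefficients have no common point, then the mixed volume of their Newton polytopes $Q_1,\ldots,Q_c$ is zero. By \cite[Theorem 5.1.8]{SN} this means that $\dim\sum_{j\in J}Q_j<|J|$ for some non-empty $J\subset[c]$.

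\begin{prop}\label{surface}
The set $T(X)$ is not cut out by $c$ elements of $I(X)$.
\end{prop}

\begin{proof}
Assume that $f_1,\ldots,f_c\in I(X)$ cut out $T(X)$, and fix a point $p\in X$. We first show that one of the $f_i$ involves only $x_1$ and $x_2$, up to a monomial factor.

Let $Q_i\subset\R^c$ be the Newton polytope of $f_i$ as a polynomial in $z_1,\ldots,z_c$. The set $\{\zeta:(1,1,\zeta)\in T(f_i)\}$ contains a tropical hypersurface with Newton polytope $Q_i$. By \eqref{TX} these $c$ sets have no common point. So there is a non-empty $J\subset[c]$ such that the linear space $V$ parallel to $\sum_{j\in J}Q_j$ has dimension less than $|J|$.

Let $H\subset(K^*)^c$ be the subtorus with $T(H)=V^\perp$, acting on the $z$-coordinates. For $j\in J$ all monomials of $f_j$ restrict to the same character of $H$, so $f_j$ vanishes on the orbit $Hp$. The other $c-|J|$ polynomials vanish at $p$. Their zero set in $Hp$ thus has a component $Y$ of dimension at least $|J|-\dim V\geq1$. Now $T(Y)$ lies in $T(X)$ and in $\{(0,0)\}\times V^\perp$, so it lies in $\{(0,0)\}\times(\Lambda\cap V^\perp)$. Any $c$ of the $c+1$ rays of $\Lambda$ are linearly independent. Therefore the balanced fan $T(Y)$ contains all of them, and $V=0$. Thus $Q_j$ is a point for $j\in J$, and we may assume that $f_1\in K[x_1^{\pm1},x_2^{\pm1}]$.

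The set $T(f_1)$ contains $T(X)$ and is invariant under translations in $\zeta$. So it contains the hyperplane $\{\eta=0\}$. It follows that
$$\{\eta=0\}\cap T(f_2)\cap\ldots\cap T(f_c)=\{\eta=0\}\cap T(X)=:\Sigma.$$
The $c$ polynomials $x_2-p_2,f_2,\ldots,f_c$ vanish at $p$. Hence their zero set in $(K^*)^{c+2}$ has a component $Z$ of dimension at least $2$, and $T(Z)\subset\Sigma$.

By \eqref{TX} the set $\Sigma$ is a two-dimensional fan. Each maximal cone is spanned by one of $u_\pm=(\pm1,0,\one)$ and one of $w_0=(0,0,-\one)$ and $w_i=(0,0,e_i)$ for $i=1,\ldots,c$. By the balancing condition the weight of $T(Z)$ is constant, possibly zero, on the interior of each maximal cone. Since $c\geq2$, the vectors $u_+,u_-,w_i$ are linearly independent for $i\geq1$. Balancing at $w_i$ shows that both cones containing $w_i$ have weight zero. Balancing at $u_+$ and $u_-$ then shows that the two cones containing $w_0$ have weight zero as well. This contradicts $\dim T(Z)\geq2$.
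\end{proof}

\begin{theorem}\label{range}
Let $K$ be algebraically closed, $m,c\geq1$ and $n=m+c$. Every graded prime ideal $I\subset S_K$ with $\dim(S_K/I)=m$ which contains no monomial satisfies $c\leq\tau(I)\leq c+1$. If $m\leq2$ or $c=1$, then $\tau(I)=c$. If $m\geq3$ and $c\geq2$, then $\tau(I)=c+1$ for some such ideal.
\end{theorem}

\begin{proof}
The bounds follow from Theorem \ref{structure}, Lemma \ref{krull} and Remark \ref{htrem}. For $c=1$ the ideal is principal. For $m\leq2$, setting $x_n=1$ gives a point or an irreducible curve $Y\subset(K^*)^{n-1}$. Then $T(Y)$ is cut out by $c$ elements of $I(Y)$, namely by binomials or by those of Proposition \ref{curves}. Clearing denominators and homogenizing gives $c$ elements of $I$ which cut out $T(I)$.

Let $m\geq3$ and $c\geq2$, and let $I$ be the ideal of the closure of $X\times(K^*)^{m-3}$ in $\mathbb P^{n-1}$. It is prime of dimension $m$ and contains no monomial. For $\omega\in\R^{c+2}$ we have $(\omega,0)\in T(I)$ if and only if $\omega\in T(X)$. Assume that $f_1,\ldots,f_c\in I$ cut out $T(I)$. Setting the last $m-2$ variables equal to $1$ gives $f'_1,\ldots,f'_c\in I(X)$. If $\omega\notin T(X)$, then some $\inom_{(\omega,0)}(f_i)$ is a single term, and then so is $\inom_\omega(f'_i)$. Hence the non-zero $f'_i$ cut out $T(X)$, which contradicts Proposition \ref{surface}.
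\end{proof}

\end{document}
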